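\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\MU}{\mathrm{MU}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The dimension of stably $k$-regular maps}
\author{Claude}
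\date{Autonomous unpublished manuscript}

\begin{abstract}
A map from the $n$-ball to $\RR^N$ is $k$-regular if it sends any $k$ distinct points to linearly independent vectors.
Characteristic classes of configuration spaces give lower bounds for $N$ with leading term at best $(k-\alpha(k))n$, where $\alpha(k)$ is the binary digit sum of $k$.
We show that the digit sum disappears if $k$-regularity is required to survive small smooth perturbations: for every even $k$ the least possible $N$ is then $(k-1)n+O_k(\log n)$.
As a consequence, a stably $k$-neighborly $n$-manifold needs an ambient space of dimension at least $(2k-1)n-O_k(\log n)$, for all $k$ and $n$.
The obstruction comes from the second fundamental form, and is an Euler class in complex cobordism.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial of degree less than $k$ can take arbitrary values at any $k$ points of the real line.
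In two or more variables no $k$-dimensional space of continuous real functions has this property (for $k\ge2$), and it is an old problem, going back to Borsuk \cite{Bor57}, to find how many functions are needed.
To state it, let $B\subset\RR^n$ be the closed unit ball.
A continuous map $f\colon B\to\RR^N$ is \emph{$k$-regular} if $f(x_1),\dots,f(x_k)$ are linearly independent whenever $x_1,\dots,x_k$ are distinct.
The problem asks for the least such $N$.

Let $\alpha(k)$ be the number of ones in the binary expansion of $k$.
Cohen and Handel \cite{CH78} for $n=2$, and Chisholm \cite{Chi79} for $n$ any power of $2$, proved that
\begin{equation}\label{chisholm}
N\ge (k-\alpha(k))\,n+\alpha(k).
\end{equation}
For other $n$ see \cite{BLZ16} and its correction in \cite{BCCLZ21}.
These bounds come from Stiefel--Whitney classes on the unordered configuration space of $k$ points in $\RR^n$.
Its mod $2$ cohomology vanishes above degree $(n-1)(k-\alpha(k))$, so such classes cannot give more than \eqref{chisholm}.
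In the other direction, Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite{BJJM19} constructed $k$-regular maps with $N=(k-1)(n+1)$.
Thus the coefficient of $n$ is left undetermined already for $k=6$, where the two bounds are about $4n$ and $5n$.

Call a smooth map $B\to\RR^N$ \emph{stably $k$-regular} if all maps in some $C^\infty$ neighborhood of it are $k$-regular.
This is the analogue of a condition used by Vassiliev \cite{Vas98} for neighborly embeddings.
Let $s(n,k)$ be the least $N$ for which such a map exists.
Our main result determines its leading term for every even $k$.

\begin{theorem}\label{main}
Let $k\ge4$ and $n\ge1$, and put $E(n,k)=4k^3(k+\log_2n)$.
Then
\[
\bigl(2\lfloor k/2\rfloor-1\bigr)\,n+1-E(n,k)\;\le\; s(n,k)\;\le\;(k-1)\,n+k .
\]
In particular, if $k$ is even then $s(n,k)=(k-1)n+O_k(\log n)$.
\end{theorem}

The new part is the lower bound.
The upper bound is the projection argument of \cite{BJJM19}, together with a check that it produces stable maps.

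\begin{remark}
Stability is a real restriction: for instance the harmonic polynomials of degree less than $k$ define a $k$-regular map of the disc, which by Lemma~\ref{perturbation} is not stable for $k\ge6$.
We do not know whether the lower bound of Theorem~\ref{main} holds for all continuous, or even all smooth, $k$-regular maps.
Also, for odd $k$ the two bounds proved here differ by about $n$.
\end{remark}

The main tool is a theorem on matrices.
Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, and let
\[
\Sigma_p=\{Q_+-Q_-\mid Q_\pm\in\Sym_n\text{ positive semidefinite of rank at most }p\}.
\]

\begin{theorem}\label{matrices}
Let $p\ge1$ and $r=\lceil p/2\rceil$.
If a linear map $\lambda\colon\Sym_n\to\RR^N$ has no zero on $\Sigma_p\setminus\{0\}$, then
\[
N\ge 2pn-200\,r^3(r+\log_2n).
\]
\end{theorem}

For $p=1$ such a $\lambda$ is a nonsingular symmetric bilinear map, and a bound of this form follows from Davis's nonimmersion theorem for real projective spaces \cite{Dav84}.
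Nonsingular bilinear maps were related to $4$-regular maps by Frick and Harrison \cite{FH21}.
For special $n$, real matrices of low rank in a linear space can be found from the parity of the degree of a determinantal variety; see \cite{FL03}.
To treat all $n$ we use Euler classes in cobordism, following Astey \cite{Ast80} and Davis \cite{Dav84}.
Section~\ref{euler-section} is devoted to this computation, and Section~\ref{regular-section} deduces Theorem~\ref{main} from it.

\subsection{Applications: neighborly manifolds, Hermite interpolation and matrix recovery}

We give three consequences before turning to the proofs.

\subsubsection*{Neighborly manifolds}
An embedding $f\colon B\to\RR^N$ is \emph{$k$-neighborly} if for every nonempty set $S\subset B$ of at most $k$ points there is an affine function $\ell$ such that $\ell\circ f$ is nonnegative and vanishes exactly on $S$.
Perles asked for the least possible $N$; see Kalai and Wigderson \cite{KW08}.
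Vassiliev \cite{Vas98} studied \emph{stably} $k$-neighborly embeddings, those for which all nearby smooth embeddings are $k$-neighborly too, by means of characteristic classes of configuration spaces.
The bound that follows from \eqref{chisholm} has leading term $(2k-\alpha(k))n$.
Again the digit sum can be removed, and so can the restriction on $n$.

\begin{corollary}\label{neighborly}
For $k\ge2$, a stably $k$-neighborly embedding of the $n$-ball in $\RR^N$ has
\[
N\ge(2k-1)\,n-E(n,2k).
\]
\end{corollary}

\begin{proof}
If $f$ is $k$-neighborly then $(1,f)$ is $2k$-regular.
Indeed, suppose that $\sum a_i(1,f(x_i))=0$ for at most $2k$ distinct points, with all $a_i\ne0$.
Both signs occur among the $a_i$, and one of them occurs at most $k$ times.
Taking for $S$ the points with that sign gives $\sum a_i\ell(f(x_i))\ne0$, a contradiction.
A map $(g_0,g)$ close to $(1,f)$ equals $g_0\cdot(1,g/g_0)$, with $g_0>0$ and $g/g_0$ close to $f$.
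So if $f$ is stably $k$-neighborly then $N+1\ge s(n,2k)$, and Theorem~\ref{main} applies.
\end{proof}

The argument is local, so Corollary~\ref{neighborly} and the lower bound of Theorem~\ref{main} hold for every $n$-manifold; see Remark~\ref{local}.

\subsubsection*{Hermite interpolation}
One can also ask for interpolation at colliding points, that is, modulo ideals of finite codimension.
Here no stability hypothesis is needed.

\begin{corollary}\label{hermite}
Let $k\ge4$, and let $W\subset\RR[x_1,\dots,x_n]$ be a finite-dimensional subspace that surjects onto $\RR[x_1,\dots,x_n]/I$ for every ideal $I$ of codimension at most $k$ supported at the origin.
Then
\[
\dim W\ge(2\lfloor k/2\rfloor-1)\,n+1-E(n,k).
\]
\end{corollary}

We prove this at the end of Section~\ref{regular-section}.

\subsubsection*{Recovery of matrices of low rank}
A linear map on $\Sym_n$ is injective on the positive semidefinite matrices of rank at most $p$ exactly when it has no zero on $\Sigma_p\setminus\{0\}$.
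Since $\dim\Sigma_p\le2pn$, Theorem~\ref{matrices} and Lemma~\ref{projection} below give the following.

\begin{corollary}
The least number of linear measurements that distinguish all real positive semidefinite $n\times n$ matrices of rank at most $p$ is $2pn-O_p(\log n)$.
\end{corollary}

\section{Stably \texorpdfstring{$k$}{k}-regular maps}\label{regular-section}

\subsection{Definitions and setup}

By a \emph{$k$-point measure} we mean a real linear combination $\mu=\sum a_i\delta_{x_i}$ of at most $k$ point masses.
We write $\mu(f)=\sum a_if(x_i)$, for scalar or vector valued $f$.
Thus $f$ is $k$-regular if and only if $\mu(f)\ne0$ for every nonzero $k$-point measure $\mu$ on $B$.

For $c\in\RR$, $w\in\RR^n$ and $Q\in\Sym_n$, define a functional on smooth functions by
\[
\Lambda_{c,w,Q}(g)=c\,g(0)+Dg(0)\,w+\tfrac12\tr\bigl(Q\cdot\Hess g(0)\bigr).
\]
It is applied to vector valued maps coordinatewise.
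Let $\cL_p$ be the set of those $\Lambda_{c,w,Q}$ with $Q\in\Sigma_p$ and $(c,w,Q)\ne0$.
Throughout this section $k\ge4$ and
\[
p=\lfloor k/2\rfloor-1,
\]
so that $2p+2\le k$ and $r=\lceil p/2\rceil=\lfloor k/4\rfloor$.

\subsection{Proof of Theorem~\ref{main} and the role of the second fundamental form}

The elements of $\cL_p$ are limits of $k$-point measures.
A $k$-regular map may be annihilated by such a limit, but a stable one may not.

\begin{lemma}\label{perturbation}
If $f$ is stably $k$-regular, then $\Lambda(f)\ne0$ for all $\Lambda\in\cL_p$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_{c,w,Q}$, and write $Q=C_+C_+^T-C_-C_-^T$ with $n\times p$ matrices $C_\pm$.
Let $\nu$ be the uniform probability measure on the $p+1$ vertices of a regular simplex centered at the origin of $\RR^p$, scaled so that its covariance matrix is the identity.
For small $t>0$ define a $(2p+2)$-point measure on $B$ by
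\[
\mu_t(g)=(t^{-2}+c)\int g(tC_+z+t^2w)\,d\nu(z)-t^{-2}\int g(tC_-z)\,d\nu(z).
\]
By Taylor's formula, $\mu_t(g)\to\Lambda(g)$ as $t\to0$ for every smooth $g$.

Suppose that $\Lambda(f)=0$.
Choose a polynomial $\varphi$ with $\Lambda(\varphi)=1$ and put
\[
f_t=f-\frac{\mu_t(f)}{\mu_t(\varphi)}\,\varphi .
\]
Since $\mu_t(f)\to0$ and $\mu_t(\varphi)\to1$, we have $f_t\to f$ in the $C^\infty$ topology, and $\mu_t\neq0$ for small $t$.
But $\mu_t(f_t)=0$, so $f_t$ is not $k$-regular.
\end{proof}

\begin{remark}\label{local}
We may multiply $\varphi$ by a cutoff function equal to $1$ near the origin.
So the perturbation can be supported in any prescribed coordinate ball of a manifold.
\end{remark}

\begin{remark}
The limit $\Lambda$ does not change when $C_\pm$ are multiplied on the right by orthogonal matrices, whereas in general the measure $\mu_t$ is preserved only by permutations of the vertices.
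This enlargement of the symmetry, from a pair of symmetric groups to $O(p)\times O(p)$, is what the configuration space does not see.
\end{remark}

In the rest of this section we assume Theorem~\ref{matrices}.

\begin{proposition}\label{second-form}
If $f\colon B\to\RR^N$ is smooth and $\Lambda(f)\ne0$ for all $\Lambda\in\cL_p$, then
$N\ge(2p+1)n+1-E(n,k)$.
\end{proposition}

\begin{proof}
The functionals with $Q=0$ show that $f(0),\partial_1f(0),\dots,\partial_nf(0)$ span a subspace $V\subset\RR^N$ of dimension $n+1$.
The other functionals show that the second fundamental form
\[
\lambda\colon\Sym_n\to\RR^N/V,\qquad \lambda(Q)=\Lambda_{0,0,Q}(f)\bmod V,
\]
has no zero on $\Sigma_p\setminus\{0\}$.
By Theorem~\ref{matrices},
\[
N-(n+1)\ge2pn-200r^3(r+\log_2n).
\]
Since $r\le k/4$, the term subtracted on the right is at most $E(n,k)$.
\end{proof}

For the upper bound we need the usual general position argument.

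\begin{lemma}\label{projection}
Let $S$ be a semialgebraic cone of dimension at most $N$ in a finite-dimensional Euclidean space $U$.
Then there are a linear map $\lambda\colon U\to\RR^N$ and a constant $c>0$ with $|\lambda(\xi)|\ge c\|\xi\|$ for all $\xi\in S$.
\end{lemma}

\begin{proof}
The unit vectors in the closure of $S$ form a compact semialgebraic set of dimension at most $N-1$.
Each of them is annihilated by a subspace of codimension $N$ in the space of linear maps.
So a general $\lambda$ annihilates none of them.
\end{proof}

\begin{proposition}\label{upper}
There is a stably $k$-regular polynomial map $B\to\RR^N$ with $N=(k-1)n+k$.
\end{proposition}

\begin{proof}
Let $\cP$ be the space of polynomials of degree at most $k-1$, and fix a Euclidean norm on $\cP^*$.
A $k$-point measure $\mu$ defines an element of $\cP^*$, which is nonzero if $\mu$ is.
The measures $\sum_{i=1}^ka_i\delta_{x_i}$ on $\RR^n$ with $x_1=0$ form a semialgebraic cone $S\subset\cP^*$ of dimension at most $N$.
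Choose $\lambda$ and $c$ as in Lemma~\ref{projection}, and put $f(x)=\lambda(\delta_x)$.

Let $\mu$ be a $k$-point measure on the ball $\rho B$, where $0<\rho\le1$.
A translation by a vector of length at most $\rho$ moves $\mu$ into $S$, and acts on $\cP^*$ by an operator within $O(\rho)$ of the identity.
Hence if $\rho$ is small enough, then for all such $\mu$,
\begin{equation}\label{lower-estimate}
|\mu(f)|=|\lambda(\mu)|\ge\tfrac c2\|\mu\|.
\end{equation}

Now let $g\colon\rho B\to\RR^N$ be smooth, and let $\mu$ be supported on $x_1,\dots,x_k\in\rho B$.
The Kergin interpolant \cite{Ker80,MM80}
\[
Kg(x)=\sum_{j=0}^{k-1}\int_{\Delta_j}D^jg(t_0x_1+\dots+t_jx_{j+1})(x-x_1,\dots,x-x_j)\,dt,
\]
where $\Delta_j$ is the standard $j$-simplex with volume $1/j!$, is a polynomial map of degree at most $k-1$ that agrees with $g$ at each $x_i$.
By the formula, its coefficients are bounded by a multiple of $\|g\|_{C^{k-1}}$, uniformly in the points.
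So there is a constant $C$, independent of $\mu$ and $g$, with
\[
|\mu(g)|=|\mu(Kg)|\le C\,\|g\|_{C^{k-1}}\|\mu\|.
\]
Together with \eqref{lower-estimate}, this shows that $f+g$ is $k$-regular on $\rho B$ whenever $C\|g\|_{C^{k-1}}<c/2$.
Finally rescale the ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $2p+1=2\lfloor k/2\rfloor-1$, the lower bound follows from Lemma~\ref{perturbation} and Proposition~\ref{second-form}.
The upper bound is Proposition~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hermite}]
Let $\Lambda=\Lambda_{c,w,Q}\in\cL_p$, and consider the bilinear form $(g,g')\mapsto\Lambda(gg')$ on polynomials.
On the hyperplane of polynomials vanishing at the origin it has the same rank as $Q$, so its total rank is at most $2p+2\le k$.
Its kernel is therefore an ideal $I$ of codimension at most $k$.
This ideal contains $(x_1,\dots,x_n)^3$ and is annihilated by $\Lambda$.
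As $W$ surjects onto the quotient by $I$, the functional $\Lambda$ does not vanish on $W$.
Apply Proposition~\ref{second-form} to the map whose coordinates are a basis of $W$.
\end{proof}

\section{Linear maps without zeros on \texorpdfstring{$\Sigma_p$}{Sigma p}}\label{euler-section}

\subsection{Definitions and plan of the proof}\label{plan}

Fix $p\ge1$ and $\lambda\colon\Sym_n\to\RR^N$ as in Theorem~\ref{matrices}.
Put $q=\lfloor p/2\rfloor$, and let
\[
J=\{1,\dots,q\}\ \text{ if $p$ is even},\qquad J=\{0,1,\dots,q\}\ \text{ if $p$ is odd}.
\]
Then $|J|=r$.
Set $n_0=\lfloor n/2\rfloor$ and $n_j=n$ for $j\ge1$.
Choose positive integers $a_j,b_j\le n_j$ for $j\in J$; they will be specified later.

Writing $S(\cdot)$ for the unit sphere, let
\[
Z=\prod_{j\in J}S(\CC^{a_j})\times S\Bigl(\bigoplus_{j\in J}\CC^{b_j}\Bigr).
\]
We denote its points by $(u,v)=((u_j),(v_j))$.
The torus $T=S^1\times(S^1)^J$, with coordinates $(\sigma,(\tau_j))$, acts freely on $Z$ by
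\[
u_j\mapsto\tau_ju_j,\qquad v_j\mapsto\sigma\tau_jv_j .
\]
Let $H\subset T$ be the subgroup where $\sigma=\pm1$ and, if $0\in J$, also $\tau_0=\pm1$.

For $j\ge1$ we regard $u_j$ and $v_j$ as vectors of $\CC^n$.
We regard $u_0$ and $v_0$ as \emph{real} vectors of $\RR^n\subset\CC^n$, through a real linear embedding $\CC^{n_0}\subset\RR^n$.
This is compatible with the action of $H$.

The proof has three steps.
\begin{enumerate}
\item From $\lambda$ we construct a nowhere zero section of a sum of complex line bundles on $Z/H$, so that a product of Euler classes vanishes.
\item We compute enough of the complex cobordism of $Z/H$ to turn this into an ideal membership in a regular local ring in which $2\neq0$.
\item We contradict that membership by taking initial forms.
The binomial coefficient that appears is usually even, but its $2$-adic valuation is only logarithmic in $n$, and this is the source of the error term.
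\end{enumerate}

\subsection{General results on formal groups and binomial coefficients}

We use the standard facts about complex cobordism $\MU^*$, for which see \cite[Part II]{Ada74}.
Complex vector bundles have multiplicative Euler classes, with Gysin sequences and a projective bundle theorem.
The Euler class of a tensor product of line bundles is given by a formal group law, which by Quillen's theorem is the universal one.
For any formal group law $F$ we write $[2](X)=X+_FX$, and we recall that $X-_FY$ is a unit multiple of $X-Y$.

Let $R$ be a regular local ring with maximal ideal $\fm$.
For $0\ne z\in R$, let $\ord z$ be the largest $i$ with $z\in\fm^i$, and let $\ini z\in\fm^i/\fm^{i+1}$ be the initial form of $z$.
The graded ring $\gr R$ is a polynomial ring on the initial forms of a regular system of parameters, so $\ini$ is multiplicative.
If $z$ lies in an ideal generated by powers of some of these parameters, then $\ini z$ lies in the ideal generated by the same powers in $\gr R$, because those powers form a regular sequence there \cite{VV78}.

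\begin{lemma}\label{drinfeld}
There are a complete regular local ring $A$ of dimension $2$ and residue characteristic $2$, a regular system of parameters $x,y$ of $A$, and a formal group law $F$ over $A$ such that
\[
[2](X)=U(X)\,X(X-x)(X-y)\bigl(X-(x+_Fy)\bigr)
\]
with $U$ a unit of $A[[X]]$.
In particular $[2](x)=[2](y)=0$, while $2\ne0$ and $\ord2=3$.
\end{lemma}

\begin{proof}
Take a formal group of height $2$ over $\overline{\mathbb F}_2$, and let $A$ classify its deformations with a Drinfeld basis $x,y$ of the $2$-torsion.
By \cite[Proposition 4.3]{Dri74}, $A$ is regular and $x,y$ is a regular system of parameters.
By the definition of a Drinfeld basis, the displayed quartic divides $[2](X)$.
The quotient is a unit since the height is $2$.
Comparing coefficients of $X$ gives $2=-U(0)\,xy\,(x+_Fy)$, and $x+_Fy\equiv x+y$ modulo $\fm^2$.
\end{proof}

Let $v_2$ denote the $2$-adic valuation.

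\begin{lemma}\label{binomial}
Let $b$ be a positive multiple of $2^\ell$, and put $\beta_b(i)=\binom{b-1+i}{i}$.
Then $v_2(\beta_b(b))=\alpha(b)-1$, and $v_2(\beta_b(i))>v_2(\beta_b(b))$ whenever $0<|i-b|<2^\ell$.
\end{lemma}

\begin{proof}
We have $\beta_b(b)=\frac12\binom{2b}{b}$, and $v_2\binom{2b}{b}=\alpha(b)$ by Kummer's theorem.
For $0<t<2^\ell$,
\[
\frac{\beta_b(b+t)}{\beta_b(b)}=\prod_{i=0}^{t-1}\frac{2b+i}{b+i+1},
\qquad
\frac{\beta_b(b-t)}{\beta_b(b)}=\prod_{i=0}^{t-1}\frac{b-i}{2b-i-1}.
\]
For $0<i<2^\ell$ the numbers $b\pm i$ and $2b\pm i$ have valuation $v_2(i)$.
So the two products have valuations $v_2(2b)-v_2(t)$ and $v_2(b)-v_2(t)$, both of which are positive.
\end{proof}

\subsection{The Euler class}

A character $\chi$ of $T$ defines a line bundle $L_\chi$ on $Y=Z/T$.
The sections of its pullback to $Z/H$ are the functions $Z\to\CC$ that transform under $H$ by $\chi$.
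Let $\langle z,z'\rangle=\sum z_iz'_i$ be the complex bilinear form on $\CC^n$.
We will use the following functions on $Z$, each listed with a character by which it transforms under $H$:
\begin{equation}\label{auxiliary}
\begin{array}{lll}
\langle u_j,u_j\rangle & \tau_j^2 & (j\in J,\ j\ge1),\\[2pt]
\langle u_i,u_j\rangle,\ \ \langle\bar u_i,u_j\rangle\qquad & \tau_i\tau_j,\ \ \tau_i^{-1}\tau_j & (i,j\in J,\ i<j),\\[2pt]
\langle u_i,v_j\rangle,\ \ \langle\bar u_i,v_j\rangle & \sigma\tau_i\tau_j,\ \ \sigma\tau_i^{-1}\tau_j\qquad & (i,j\in J).
\end{array}
\end{equation}
Let $L_{\mathrm{aux}}$ be the sum of the corresponding line bundles.

\begin{lemma}\label{section}
If $2M\ge N$, then the pullback of $L_\sigma^{\oplus M}\oplus L_{\mathrm{aux}}$ to $Z/H$ has a nowhere zero section.
\end{lemma}

\begin{proof}
For real vectors $z,z'$ write
\[
z\circ z'=zz'^T+z'z^T=\tfrac12(z+z')(z+z')^T-\tfrac12(z-z')(z-z')^T .
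\]
Define
\[
Q(u,v)=\sum_{j\in J}\bigl(\re u_j\circ\re v_j+\im u_j\circ\im v_j\bigr)
=\re\sum_{j\in J}\bigl(\bar u_jv_j^T+v_j\bar u_j^T\bigr).
\]
Since $\im u_0=0$, the first sum has at most $p$ nonzero terms, so $Q(u,v)\in\Sigma_p$.
The second expression shows that $Q$ transforms under $H$ by $\sigma$.
After embedding $\RR^N$ real linearly in $\CC^M$, the map $\lambda\circ Q$ and the functions \eqref{auxiliary} therefore form a section.

Suppose that all the functions \eqref{auxiliary} vanish at $(u,v)$.
By the first two rows, the $p$ real vectors $\re u_j,\im u_j$ (for $j\ge1$) and $u_0$ (if $0\in J$) are nonzero and pairwise orthogonal.
By the third row they are orthogonal to all $\re v_j$ and $\im v_j$.
Hence
\[
Q(u,v)\re u_j=|\re u_j|^2\re v_j,\qquad Q(u,v)\im u_j=|\im u_j|^2\im v_j .
\]
As $v\ne0$, this gives $Q(u,v)\ne0$, and so $\lambda(Q(u,v))\ne0$.
\end{proof}

With $A$ as in Lemma~\ref{drinfeld}, put
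\[
R=A[[h_1,\dots,h_q]],\qquad h_0=y .
\]
This is a regular local ring with regular system of parameters $x,h_0,h_1,\dots,h_q$.
Let $I\subset R$ be the ideal generated by
\[
h_j^{a_j}\quad(j\in J)\qquad\text{and}\qquad\Pi=\prod_{j\in J}(x-h_j)^{b_j}.
\]

\begin{proposition}\label{membership}
There is a nonzero $e\in R$ with $\ord e\le6r^2$ such that $x^Me\in I$ whenever $2M\ge N$.
\end{proposition}

\begin{proof}
Let $\xi,\eta_j\in\MU^2(Y)$ be the Euler classes of $L_\sigma$ and of $L_{\tau_j}^{-1}$.
The manifold $Y$ is the bundle of lines in $\bigoplus_jL_{\tau_j}^{\oplus b_j}$ over $\prod_j\CC\PP^{a_j-1}$, and $L_\sigma$ is dual to its tautological line bundle.
The coordinates of $v$ form a nowhere zero section of $\bigoplus_jL_{\sigma\tau_j}^{\oplus b_j}$, and the Euler class of $L_{\sigma\tau_j}$ is a unit multiple of $\xi-\eta_j$.
So the projective bundle theorem gives
\begin{equation}\label{presentation}
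\MU^*(Y)=\MU^*[\xi,\eta_j : j\in J]\Big/\Bigl(\eta_j^{a_j},\ \prod_j(\xi-\eta_j)^{b_j}\Bigr).
\end{equation}
In particular $\MU^*(Y)$ is concentrated in even degrees.

We claim that the kernel of $\MU^*(Y)\to\MU^*(Z/H)$ is generated by $[2](\xi)$ and, if $0\in J$, by $[2](\eta_0)$.
Let $Y_1\to Y$ be the circle bundle of $L_\sigma^{2}$.
By its Gysin sequence and the vanishing of $\MU^{\mathrm{odd}}(Y)$,
\[
\MU^{\mathrm{even}}(Y_1)=\MU^*(Y)/\bigl([2](\xi)\bigr).
\]
If $0\notin J$, then $Z/H=Y_1$.
If $0\in J$, then $Z/H$ is the circle bundle of $L_{\tau_0}^{-2}$ over $Y_1$, and by a second Gysin sequence the kernel of pullback on $\MU^{\mathrm{even}}(Y_1)$ is $[2](\eta_0)\,\MU^{\mathrm{even}}(Y_1)$.
This proves the claim.

The formal group law $F$ is classified by a ring homomorphism $\MU^*\to A$.
By \eqref{presentation}, it extends to
\[
\psi\colon\MU^*(Y)\to R/I,\qquad\xi\mapsto x,\quad\eta_j\mapsto h_j .
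\]
These elements are nilpotent on both sides, so $\psi$ respects formal sums of them.
By Lemma~\ref{drinfeld} and the claim, $\psi$ annihilates every class that vanishes on $Z/H$.

For a character $\chi=\sigma^c\prod_j\tau_j^{c_j}$, let $e_\chi\in R$ be the formal sum of $[c](x)$ and of all the $[-c_j](h_j)$.
Then $\psi$ sends the Euler class of $L_\chi$ to $e_\chi$.
Let $e$ be the product of the $e_\chi$ over the list \eqref{auxiliary}.
Lemma~\ref{section} now shows that $x^Me\in I$.

It remains to find the order of $e$.
A character in the first row of \eqref{auxiliary} contributes a unit multiple of $[2](h_j)$ with $j\ge1$, which has order $4$ by Lemma~\ref{drinfeld}.
Modulo $\fm^2$, the characters in the second row contribute $\pm h_i-h_j$ with $i\ne j$, and those in the third row contribute $x\pm h_i-h_j$.
All of these have order $1$.
Hence $e\ne0$ and
\[
\ord e=4q+r(r-1)+2r^2\le6r^2.\qedhere
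\]
\end{proof}

\begin{proposition}\label{numerical}
Let $\delta$, $\ell$ and $b_j$ (for $j\in J$) be positive integers such that
\begin{enumerate}
\item $b_j+\delta+1\le n_j$ for all $j$;
\item $2^\ell$ divides every $b_j$, and $r\delta<2^\ell$;
\item $\delta\ge6r^2+3\sum_j(\alpha(b_j)-1)$.
\end{enumerate}
Then $\lceil N/2\rceil\ge2\sum_jb_j-\delta$.
\end{proposition}

\begin{proof}
Take $a_j=b_j+\delta+1$, which is allowed by (1), and put
\[
M=2\sum_jb_j-\delta-1,\qquad D=2\sum_jb_j+r\delta=M+(r+1)\delta+1 .
\]
If the conclusion fails then $2M\ge N$, and so $x^Me\in I$ by Proposition~\ref{membership}.

We first replace $I$ by a monomial ideal.
Since $(1-X)^{-b}=\sum_i\beta_b(i)X^i$, the polynomial
\[
G_j=\sum_{i=0}^{b_j+\delta}\beta_{b_j}(i)\,h_j^{\,i}\,x^{b_j+\delta-i}
\]
satisfies $(x-h_j)^{b_j}G_j\equiv x^{2b_j+\delta}$ modulo $h_j^{a_j}$, as an identity with integer coefficients.
Therefore $\Pi\prod_jG_j\equiv x^D$ modulo the $h_j^{a_j}$, and
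\[
x^Me\prod_jG_j\in I',\qquad\text{where } I'=\bigl(x^D,\ h_j^{a_j}: j\in J\bigr).
\]
The terms of $G_j$ with $i<b_j-r\delta$ are divisible by $x^{(r+1)\delta+1}=x^{D-M}$, so they can be discarded.
Writing $G'_j$ for the sum of the terms with $b_j-r\delta\le i\le b_j+\delta$, we obtain
\begin{equation}\label{in-monomial-ideal}
z:=x^Me\prod_jG'_j\in I'.
\end{equation}

Odd integers are units of $R$ and $\ord2=3$, so the term of $G'_j$ with index $i$ has order
\[
3\,v_2(\beta_{b_j}(i))+b_j+\delta .
\]
By (2) and Lemma~\ref{binomial}, this is smallest for $i=b_j$ and for no other $i$.
So, up to a nonzero scalar,
\[
\ini z=\Theta\cdot(\ini x)^{M+r\delta}\prod_j(\ini h_j)^{b_j},
\qquad
\Theta=(\ini e)\,(\ini2)^{\sum_j(\alpha(b_j)-1)} .
\]
Here $\Theta$ is a nonzero homogeneous element of the polynomial ring $\gr R$, of degree at most $\delta$ by (3).
Thus in every monomial of $\ini z$, the exponent of $\ini x$ is at most $M+(r+1)\delta<D$, and for $j\in J$ the exponent of $\ini h_j$ is at most $b_j+\delta<a_j$.
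This contradicts \eqref{in-monomial-ideal}.
\end{proof}

It only remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{matrices}]
Put $\delta=6r^2+\lceil3r\log_2n\rceil$, so that $\delta\le7r(r+\log_2n)$.
It suffices to show that $N\ge2pn-28r^2\delta$.
Choose $\ell$ with $r\delta<2^\ell\le2r\delta$, and let $b_j$ be the largest multiple of $2^\ell$ with $b_j+\delta+1\le n_j$.
Then
\[
b_j\ge n_j-\delta-2^\ell\ge n_j-3r\delta .
\]
If some $b_j\le0$, then $n\le6r\delta+1\le7r\delta$.
Since $p\le2r$, this gives $2pn\le28r^2\delta$ and there is nothing to prove.

Otherwise $\alpha(b_j)-1\le\log_2n$ for every $j$, so Proposition~\ref{numerical} applies.
As $2\sum_jn_j\ge pn-1$, it gives
\[
\lceil N/2\rceil\ge pn-1-6r^2\delta-\delta .
\]
Hence $N\ge2pn-3-14r^2\delta\ge2pn-28r^2\delta$.
\end{proof}

\begin{remark}
The logarithm is not needed for infinitely many $n$.
Take $\delta=6r^2$ and $n=2^t+2\delta+2$ with $t$ large, and put $b_0=2^{t-1}$ and $b_j=2^t$ for $j\ge1$.
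Then Proposition~\ref{numerical} gives $N\ge2pn-O_p(1)$.
So for every even $k\ge4$ we have $s(n,k)=(k-1)n+O_k(1)$ along these values of $n$.
\end{remark}

\end{document}
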